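\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The sharp range of universality for the cokernel fluctuations of block triangular matrices}
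\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros showed that the cokernels of random block lower triangular matrices with $k$ diagonal blocks of size at least $m$ have the constant order fluctuations of Nguyen and Van Peski, provided that $\log k=o(m)$. We determine the exact range of parameters in which this universality holds. We allow any number $b$ of random subdiagonals, arbitrary entries below them, and a balancedness parameter $\eps$ that may tend to zero. Under three explicit conditions on $k,m,b,\eps$, we prove the limit law, together with independence at different primes. If one of the conditions fails, then the limit law fails for some matrices with these parameters.
\end{abstract}

\section{Introduction}

For an $n\times n$ integer matrix $\bM$, let $\cok(\bM)$ be the quotient of $\Z^n$ by the lattice spanned by the rows of $\bM$. Let $\cP$ be a finite nonempty set of primes. A random integer is \emph{$(\cP,\eps)$-balanced} if, for each $p\in\cP$, every residue class mod $p$ has probability at most $1-\eps$. A random matrix is $(\cP,\eps)$-balanced if its entries are independent and have this property. Wood~\cite{Wood} proved that for fixed $\eps$, the $p$-part of the cokernel of a large balanced matrix is asymptotically Cohen--Lenstra distributed. The admissible range of $\eps$ was enlarged by Nguyen and Wood~\cite{NW}. It was then extended to $\eps=c\log n/n$ with $c>1$, by Lee~\cite{Lee} for the corank and by Jung, Lee and Yu~\cite{JLY} for the cokernel.

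A different universality class arises for products of $k$ independent matrices. For fixed $k$ there is still a limiting group~\cite{NVP1}; see~\cite{Lvov} for quantitative results. When $k$ grows slowly with the size of the matrices, Nguyen and Van Peski~\cite{NVP2} showed that the $p$-rank of the cokernel is $\log_p k$ plus a fluctuation of constant order. Its law is universal, and was first found by Van Peski~\cite{VP}. M\'esz\'aros~\cite{M1} discovered that the same fluctuations occur for a large class of block lower triangular matrices. In this paper we determine how far his theorem extends.

We work in the following setting. All objects depend on an index $h\to\infty$, which we suppress; only $\cP$ is fixed. Let $\bC=\bA+\bB$, where $\bA=(\bA_{i,j})_{i,j=1}^k$ and $\bB=(\bB_{i,j})_{i,j=1}^k$ are random integer block matrices whose $(i,j)$ blocks have size $n_i\times n_j$. Let $m=\min_i n_i$, let $b\ge1$ be an integer, and let $\eps>0$. We assume:
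\begin{enumerate}[label=(A.\arabic*),itemsep=0pt]
\item\label{A1} $\bA$ is independent of $\bB$;
\item $\bA_{i,j}=0$ unless $0\le i-j\le b$;
\item the blocks $\bA_{i,j}$ with $0\le i-j\le b$ are independent and $(\cP,\eps)$-balanced;
\item $\bB_{i,j}=0$ unless $i-j>b$;
\item\label{A5} $k\to\infty$.
\end{enumerate}
The main theorem of~\cite{M1} treats the case where $b=1$, $\cP=\{p\}$, $\eps$ is fixed and $\log k=o(m)$.

To state our conditions, put
\[p_0=\min\cP,\qquad \rho=1-\eps,\qquad \rho_*=\lfloor 1/\rho\rfloor\rho^2+\bigl(1-\lfloor 1/\rho\rfloor\rho\bigr)^2.\]
Necessarily $\rho\ge 1/p_0$. The number $\rho_*$ is the largest possible probability that two independent balanced variables agree mod $p$. We have $\rho_*\le\rho$, with equality exactly when $1/\rho$ is an integer. The conditions are
\begin{enumerate}[label=(T.\arabic*),itemsep=2pt]
\item\label{T1} $\eps m-\log m\to\infty$;
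\item\label{T2} $k^2p_0^{-bm}\to0$;
\item\label{T3} $k\bigl(m\rho^{(b+1)m}+m^2\rho_*^{(b+1)m}\bigr)\to0$.
\end{enumerate}
Informally, \ref{T1} says that a typical diagonal block has no zero column. Condition \ref{T2} excludes dense kernel vectors of $\bC$ mod $p$ that end before the last blocks. Condition \ref{T3} excludes zero columns and repeated columns of $\bC$ mod $p$.

Next we recall the limit law. For a finite abelian group $G$, let $\ell(G)$ be the number of prime factors of $|G|$, counted with multiplicity, and let
\[\nu(G)=\frac{\#\{\text{maximal chains of subgroups of }G\}}{\ell(G)!}.\]
For integers $\lambda_1\ge\dots\ge\lambda_d\ge0$, let $G^\lambda$ be the abelian group with $p^dG^\lambda=0$ and $\rank(p^{i-1}G^\lambda)=\lambda_i$ for $i\le d$. By~\cite{NVP2}, for every $\chi>0$ there is a random weakly decreasing vector $\cL_{d,p^{-1},\chi}\in\Z^d$, unique in law, such that
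\begin{equation}\label{Ldef}
\E\, p^{\langle\cL_{d,p^{-1},\chi},\lambda\rangle}=((p-1)\chi)^{\lambda_1+\dots+\lambda_d}\,\nu(G^\lambda)\qquad\text{for all such }\lambda.
\end{equation}

Let $\Gamma_p=\cok(\bC)\otimes\Z_p$, where $\Z_p$ is the ring of $p$-adic integers. Thus $\rank(p^{i-1}\Gamma_p)$ is the dimension of $p^{i-1}\cok(\bC)/p^i\cok(\bC)$ over $\mathbb F_p$. If $\det\bC\neq0$, then $\Gamma_p$ is the Sylow $p$-subgroup of $\cok(\bC)$. In general it is the group whose Hom-moments are computed in~\cite{M1}. The distinction matters here, since in our range $\bC$ can be singular with high probability. We write $\{x\}$ for the fractional part of $x$ and $\lfloor x\rceil$ for the nearest integer.

\begin{theorem}\label{main}
Assume \ref{A1}--\ref{A5} and \ref{T1}--\ref{T3}. Suppose that $\{-\log_pk\}\to\zeta_p$ for each $p\in\cP$, and let $\chi_p=p^{-\zeta_p}/(p-1)$. Then for every $d\ge1$, the vectors
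\[\Bigl(\rank(p^{i-1}\Gamma_p)-\lfloor\log_pk+\zeta_p\rceil\Bigr)_{i=1}^d,\qquad p\in\cP,\]
converge jointly in distribution to independent random vectors $\cL_{d,p^{-1},\chi_p}$, $p\in\cP$.
\end{theorem}

None of the three conditions can be weakened.

\begin{theorem}\label{converse}
Let $\cP=\{p\}$. Consider any sequences of positive integers $k,m,b$ and of reals $0<\eps\le1-1/p$ such that $k\to\infty$ and $\{-\log_pk\}$ converges. If one of \ref{T1}--\ref{T3} fails, then there are matrices satisfying \ref{A1}--\ref{A5}, with all blocks of size $m\times m$, for which the conclusion of Theorem~\ref{main} fails already for $d=1$.
\end{theorem}

Here are three special cases, with $\cP=\{p\}$.
\begin{itemize}
\item In the setting of~\cite{M1}, where $b=1$ and $\eps$ is fixed, the optimal replacement for $\log k=o(m)$ is
\[k=o\Bigl(\min\bigl(p^{m/2},\ m^{-e}(1-\eps)^{-2m}\bigr)\Bigr),\]
where $e=2$ if $1/(1-\eps)$ is an integer and $e=1$ otherwise.
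\item Let $b=1$, $\eps=c\log m/m$ and $k=\lceil m^{t}\rceil$, with $c,t>0$ fixed. Then the conditions hold exactly when $c>\max(1,(1+t)/2)$.
\item If all blocks on and below the diagonal are independent and balanced, we may take $b=k$. Then \ref{T1} implies \ref{T2} and \ref{T3}, so $k$ may grow arbitrarily fast.
\end{itemize}

The closest earlier result is also due to M\'esz\'aros~\cite{M2}. It concerns the corank ($d=1$) when $b=1$, $\bB=0$, the blocks have equal size and the entries are uniform mod $p$. In that case he found the threshold $k\approx p^{m/2}$, related it to localized kernel vectors, and described the corank at and above the threshold. His proof uses an exact Markov chain for the rank increments, which is not available for general entries or general $\bB$. Triangular matrices with $1\times1$ blocks, which lie outside \ref{T1}, are studied in~\cite{M3}.

Theorem~\ref{converse} concerns the class of all matrices with given parameters, and a particular model may obey the limit law in a larger range. We do not identify the limits outside our range.

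As in~\cite{M1}, we use the rescaled moment method of~\cite{NVP2}. However, we compute the moments only after stopping the matrix at a random block, and we make no claim about the unstopped moments. Let $\bC_i$ be the submatrix formed by the first $i$ block rows and block columns of $\bC$. A \emph{$\cP$-group} is a finite abelian group whose order has all its prime factors in $\cP$.

\begin{theorem}\label{moments}
Assume \ref{A1}--\ref{A5} and \ref{T1}--\ref{T3}. There are random indices $\tau\in\{1,\dots,k\}$ such that $\P(\tau=k)\to1$ and, for every $\cP$-group $G$,
\[\frac{\E|\Hom(\cok(\bC_\tau),G)|}{k^{\ell(G)}}\to\nu(G).\]
\end{theorem}

\section{Preliminaries}

\subsection{From moments to distributions}

We use the following result in the form given in~\cite[Theorem 2.4]{M1}.

\begin{theorem}[{Nguyen and Van Peski~\cite[Theorem 1.2 and Proposition 5.3]{NVP2}}]\label{NVP}
Fix $p$ and $d$. Let $\Delta_h$ be random finite abelian $p$-groups, and let $k=k(h)$ satisfy $\{-\log_pk\}\to\zeta$. Suppose that $\E|\Hom(\Delta_h,G)|/k^{\ell(G)}\to\nu(G)$ for every finite abelian group $G$ with $p^dG=0$. Then $(\rank(p^{i-1}\Delta_h)-\lfloor\log_pk+\zeta\rceil)_{i=1}^d$ converges in distribution to $\cL_{d,p^{-1},\chi}$, where $\chi=p^{-\zeta}/(p-1)$.
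\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{moments}]
Since $\P(\tau=k)\to1$, we may replace $\cok(\bC)$ by $\Delta=\cok(\bC_\tau)$. We show, by induction on $|\cP|$, that the joint convergence holds for any random finitely generated abelian groups $\Delta$ with the moment asymptotics of Theorem~\ref{moments}. For one prime, apply Theorem~\ref{NVP} to $\Delta/p^d\Delta$.

In general, fix $p\in\cP$ and let $Q$ be the centered rank vector at $p$. Let $G'$ be a $(\cP\setminus\{p\})$-group and $G$ a $p$-group. A maximal chain in $G\times G'$ is a shuffle of maximal chains in the two factors, so $\nu(G\times G')=\nu(G)\nu(G')$. Hence the hypothesis of Theorem~\ref{NVP} still holds after the law of $\Delta$ is reweighted by $|\Hom(\Delta,G')|/\E|\Hom(\Delta,G')|$. So $Q$ has the same limit under both laws. For each atom $x$ of this limit, it follows that
\[k^{-\ell(G')}\,\E\bigl(|\Hom(\Delta,G')|\,\big|\,Q=x\bigr)\to\nu(G').\]
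Now apply the induction hypothesis to the law of $\Delta$ conditioned on $Q=x$.
\end{proof}

\subsection{Estimates for balanced variables}

Fix a positive integer $a$ whose set of prime divisors is $\cP$. From now on, \emph{group} means an abelian group of order dividing $a$, and constants may depend on $a$.

Let $\rho_s$ be the largest possible atom of a sum of $s$ independent random elements of a group, each having all its atoms at most $\rho$. Clearly $\rho\ge\rho_1\ge\rho_2\ge\cdots$. If $\xi$ is balanced and $g\ne0$, then the atoms of $\xi g$ are at most $\rho$. So if $\xi_1,\dots,\xi_n$ are independent and balanced, and $g\in G^n$ has $s\geq1$ nonzero coordinates, then the atoms of $\sum_j\xi_jg_j$ are at most $\rho_s$.

\begin{lemma}\label{atoms}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item We have $\rho_2\le\rho_*$.
\item If $\eps\le1/2$, then $\rho_s\le\frac12(1+(1-2\eps)^s)$. In particular, $\rho_3\le\rho^2$ if $\eps\le1/4$.
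\item There is a constant $0<c_0\le1/10$ such that $\rho_3\le(1-c_0)\rho$ whenever $p_0^{-1/2}\le\rho\le3/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the probability vectors with all coordinates at most $\rho$. At an extreme point of this convex set, all nonzero coordinates except at most one equal $\rho$. So the sum of the squared coordinates is at most $\rho_*$, and (a) follows by the Cauchy--Schwarz inequality.

Suppose that two independent variables have atoms at most $(1+u)/2$ and $(1+v)/2$, where $u,v\in[0,1]$. By bilinearity and the same description of extreme points, their sum has atoms at most $(1+uv)/2$. Induction gives the bound in (b). For $s=3$, this bound equals $\rho^2-\eps(1-\eps)(1-4\eps)$.

For (c), by compactness it suffices to rule out $\P(\xi_1+\xi_2+\xi_3=f)=\rho$ when each $\xi_i$ has atoms at most $\rho$. The support $S_i$ of $\xi_i$ has at least $1/\rho>1$ elements. Equality forces $\xi_1+\xi_2$ to have mass $\rho$ at every point of $f-S_3$. Hence $|S_1+S_2|=1/\rho$, and so $S_1+x=S_1+S_2$ for all $x\in S_2$. Then $S_1+S_2$ is invariant under a nonzero translation, which gives $1/\rho\ge p_0$. This contradicts $\rho\ge p_0^{-1/2}$.
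\end{proof}

Fix $0<\delta_0\le1/4$ so small that
\begin{equation}\label{entropy}
\sum_{0\le s\le\delta_0n}\binom ns(ea)^s\le(1+c_0)^n\qquad\text{for all }n.
\end{equation}

\begin{lemma}\label{sparse}
Let $S(n)=\sum_{1\le s\le\delta_0n}\binom ns(ea)^s\rho_s^n$. Then $S(n)\to0$ as $\omega=\eps n-\log n\to\infty$.
\end{lemma}
\begin{proof}
Decreasing $\eps$ can only increase $\rho_s$, so we may assume $\eps\le2\log n/n$. The $s$th term is at most $(e^2an/s)^s\rho_s^n$. Suppose first that $s\le1/(4\eps)$. Lemma~\ref{atoms}(b) gives $\rho_s\le\exp(-\eps s(1-\eps s))$. For large $n$, the term is therefore at most $(e^3ae^{-\omega})^s$ if $s\le\sqrt n$, and at most $(e^2an^{-1/4})^s$ if $s>\sqrt n$. If $s>1/(4\eps)$, then $\rho_s\le(1+e^{-1/2})/2<0.81$. By \eqref{entropy}, these terms sum to at most $(1.1\cdot0.81)^n$.
\end{proof}

Under \ref{T1}, we have $\eps n-\log n\ge\eps m-\log m$ for all $n\ge m$ once $h$ is large. Thus $\sup_{n\ge m}S(n)\to0$.

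\begin{lemma}\label{theta}
Under \ref{T1}--\ref{T3},
\[\theta:=\sup_{n\ge m}\ \sum_{1\le s\le\delta_0n}\binom nsa^s\rho_s^{\,n+bm}=o(1/k).\]
\end{lemma}
\begin{proof}
Both $n\rho^n$ and $n^2\rho_*^n$ decrease for $n\ge2/\eps$. So the terms $s=1,2$ are $o(1/k)$ by \ref{T3}. For large $h$, the sum of the other terms is at most
\[\begin{cases}
S(n)\rho^{2bm}\le\rho^{(b+1)m}&\text{if }\rho\ge3/4,\\
(1+c_0)^n(1-c_0)^n\rho^{n+bm}\le\rho^{(b+1)m}&\text{if }p_0^{-1/2}\le\rho\le3/4,\\
S(n)\rho^{bm}\le p_0^{-bm/2}&\text{if }\rho\le p_0^{-1/2}.
\end{cases}\]
Here we used Lemma~\ref{atoms} and \eqref{entropy}. Each bound is $o(1/k)$ by \ref{T2} and \ref{T3}.
\end{proof}

The following notions are a variant of Wood's codes and depth~\cite{Wood}. Let $\delta=\delta_0/a$. The \emph{core} of $g\in G^n$ is the subgroup generated by the values that occur at least $\delta n$ times in $g$. Fewer than $\delta_0n$ coordinates lie outside the core. We call $g$ \emph{regular} if all its coordinates lie in the core. We call it \emph{light} if its core is trivial, and \emph{heavy} otherwise.

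Let $w\ne1$ be an $a$th root of unity, and let $\xi,\xi'$ be independent copies of a balanced variable. Then
\[1-|\E w^\xi|^2=\E\bigl(1-\operatorname{Re}w^{\xi-\xi'}\bigr)\ge\eps\bigl(1-\cos(2\pi/a)\bigr)\ge8\eps/a^2.\]
Consequently, if $\xi_1,\dots,\xi_n$ are independent and balanced, and a character $\alpha$ of $G$ is nontrivial on the core of $g\in G^n$, then
\begin{equation}\label{fourier}
\Bigl|\E\,\alpha\Bigl(\sum_j\xi_jg_j\Bigr)\Bigr|\le\exp(-\eps\delta n/a^2).
\end{equation}

The Hom-moments of a single block were found in~\cite{Wood} for fixed $\eps$, and in~\cite{JLY} for $\eps=c\log n/n$ with $c>1$. We need the following version, which is proved in the Appendix.

\begin{lemma}\label{block}
Let $H\le G$ be groups, and let $\bM$ be a $(\cP,\eps)$-balanced $n\times n$ matrix. As $\eps n-\log n\to\infty$, uniformly in $\bM$,
\[\sum_{g\in G^n\text{ regular with core }H}\P(\bM g=0)\to1\qquad\text{and}\qquad\sum_{g\in G^n\text{ not regular}}\P(\bM g=0)\to0.\]
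\end{lemma}

\section{The proof of Theorem~\ref{moments}}

\subsection{The outline of the proof}

All estimates will be uniform in the value of $\bB$, so we treat $\bB$ as deterministic. Let $\cF_i$ be the $\sigma$-algebra generated by $\bC_i$. Put
\[N_i=n_1+\dots+n_i,\qquad \cK_i(G)=\{x\in G^{N_i}:\bC_ix=0\},\qquad X_i(G)=|\cK_i(G)|,\]
with $X_0(G)=1$. Let $\widehat G$ be the dual group, written additively. The Smith normal form shows that
\begin{equation}\label{dual}
X_i(G)=|\Hom(\cok(\bC_i),G)|=\#\{y\in\widehat G^{N_i}:y\bC_i=0\}.
\end{equation}
We split vectors into blocks $x_1,x_2,\dots$, and regard blocks with nonpositive index as zero. If $x\in\cK_i(G)$ and $j\le i$, then $x_{\le j}=(x_1,\dots,x_j)$ lies in $\cK_j(G)$.

We say that a vector \emph{dies at time $i$} if it is a nonzero element of $\cK_i(\Z/p)$, for some $p\in\cP$, and its last $b$ blocks vanish. Fix $T\ge1$. Let $\sigma$ be the first $i\in\{1,\dots,k\}$ at which some vector dies or $X_i(\Z/p)>Tk$ for some $p\in\cP$. Set $\sigma=\infty$ if there is no such $i$. Since $X_i(G)\le X_i(F)X_i(G/F)$ for $F\le G$,
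\begin{equation}\label{apriori}
X_i(G)\le(Tk)^{\ell(G)}\qquad\text{on the event }\{\sigma>i\}.
\end{equation}

The proof in~\cite{M1} multiplies $k$ estimates, one for each block, so each must have error $o(1/k)$. In our range, estimates of that kind are not accurate enough. We therefore estimate the \emph{increments} of $X_i(G)$, for which a relative error $o(1)$ suffices. The steps are as follows.
\begin{itemize}
\item Before time $\sigma$, kernel vectors rarely have few nonzero coordinates in their last $b$ blocks (Lemma~\ref{enumerator}).
\item With high probability, $\sigma$ is not caused by a dying vector (Lemma~\ref{death}).
\item Before time $\sigma$, the expected increment of $X_i(G)$ is asymptotically the sum of the expectations of $X_{i-1}(F)$ over the maximal subgroups $F$ of $G$ (Lemma~\ref{drift}).
\end{itemize}
Summing the increments and letting $T\to\infty$ then gives the theorem.

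\subsection{Details of the proof}

Throughout, $h$ is large, asymptotic notation may depend on $a$ and $T$, and all estimates are uniform in the block indices. Let
\[z=\exp(-\eps\delta m/a^2).\]
By \ref{T1}, $z\to0$. We write $|x_j|$ for the number of nonzero coordinates of $x_j$.

Given $x_1,\dots,x_{j-1}$, the \emph{weight} of a block $x_j$ is the probability that the $j$th block row of $\bC_j$ annihilates $(x_1,\dots,x_j)$. The weight of a sequence of consecutive blocks is the product of their weights. Since the rows are independent, for $r\le i$,
\[\P(x\in\cK_i(G)\mid\cF_r)=\one\{x_{\le r}\in\cK_r(G)\}\cdot\bigl(\text{weight of }x_{r+1},\dots,x_i\bigr).\]
A block $x_j$ is \emph{thin} if it is light and $(x_{j-b},\dots,x_j)\ne0$. The position $j$ is \emph{covered} if one of $x_{j-b},\dots,x_{j-1}$ is heavy. We will use the following consequence of the definition of $\sigma$ repeatedly:
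\begin{equation}\label{unbroken}
\parbox{0.82\textwidth}{if $\sigma\ge i$ and $x\in\cK_i(\Z/p)$, then every block of $x$ from the first nonzero one onwards is heavy or thin.}
\end{equation}

\begin{lemma}\label{weights}
There are a constant $\beta$ and a quantity $\eta=o(1)$ such that the following hold for any $x_1,\dots,x_{j-1}$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The total weight of all blocks $x_j$ is at most $\beta$.
\item The total weight of the thin blocks $x_j$ is at most $\eta$.
\item The total weight of the sequences consisting of a nonzero light block $x_j$ followed by $b$ zero blocks is at most $\theta$.
\item Let $G=\Z/p$, and suppose that $D\ge1$ of the blocks $x_{j-b},\dots,x_{j-1}$ are heavy. Then each equation in block row $j$ holds with probability at most $1/p+z^D$, whatever $x_j$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $f$, the equation $\bA_{j,j}x_j=f$ has at most as many solutions as $\bA_{j,j}x_j=0$. So (a) follows from Lemma~\ref{block}.

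A block with $s\ge1$ nonzero coordinates has weight at most $\rho_s^{n_j}$, and a thin zero block has weight at most $\rho^m$. This gives (b), with
\[\eta=\rho^m+\sup_{n\ge m}S(n).\]
In (c), at least $n_j+bm$ rows have independent balanced entries in the columns of $x_j$, and each gives a factor $\rho_{|x_j|}$. Part (d) follows from Fourier inversion and \eqref{fourier}.
\end{proof}

Let $G=\Z/p$ and let $j$ be covered. By (d) and \eqref{entropy},
\begin{equation}\label{covered}
\begin{aligned}
\sum_{x_j\text{ light}}\text{weight}(x_j)&\le\bigl(1.1(1/p+z)\bigr)^{n_j}\le p^{-m/2},\\
\sum_{x_j}z^{|x_j|}\,\text{weight}(x_j)&\le\bigl((1+pz)(1/p+z)\bigr)^{n_j}\le p^{-m/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{enumerator}
For $p\in\cP$ and $0\le i\le k$, let
\[W_i(p)=\sum_{0\ne x\in\cK_i(\Z/p)}z^{|x_{i-b+1}|+\dots+|x_i|}.\]
Then $\E[\one_{\sigma>i}W_i(p)]=o(1)$.
\end{lemma}
\begin{proof}
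Let $U_j$ be the number of $x\in\cK_j(\Z/p)$ with no heavy block among their last $b$ blocks. We first show that
\begin{equation}\label{Ubound}
\E[\one_{\sigma>j}U_j]=O(1).
\end{equation}
By \eqref{unbroken}, a vector with no heavy block consists of zero blocks followed by $t\ge0$ thin blocks. These vectors contribute at most $\sum_{t\ge0}\eta^t\le2$.

Suppose instead that the last heavy block is $x_r$, where $r\le j-b$. On $\{\sigma>r\}$ there are at most $Tk$ choices for $x_{\le r}$. The next $b$ blocks are light and in covered positions, and the remaining blocks are thin. By \eqref{covered} and \ref{T2}, these vectors contribute at most
\[\sum_{r\le j-b}Tk\,p^{-bm/2}\eta^{j-b-r}=o(1).\]
This proves \eqref{Ubound}.

Now classify the nonzero $x\in\cK_i(\Z/p)$ by their last uncovered position $j\in\{1,\dots,i\}$. Such a position exists, since $1$ is uncovered.

If $j\le i-b$, then the last $b$ positions are covered. By \eqref{covered}, all these vectors together contribute at most $Tk\,p^{-bm/2}=o(1)$.

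If $j>i-b$, then $x_{\le j-1}$ is counted by $U_{j-1}$. Moreover $x_{\le j}\ne0$, because either $j=i$ or $x_j$ is heavy. So each of $x_j,\dots,x_i$ is heavy or thin. Summing $z^{|x_r|}\,\text{weight}(x_r)$ over the heavy or thin choices of a block $x_r$ gives at most $\beta z+\eta$. By \eqref{Ubound}, the contribution is $O\bigl(\sum_{t\ge1}(\beta z+\eta)^t\bigr)=o(1)$.
\end{proof}

\begin{lemma}\label{death}
The probability that $\sigma\le k$ and some vector dies at time $\sigma$ is $o(1)$.
\end{lemma}
\begin{proof}
Fix $p$. We bound the expected number of pairs $(i,x)$ such that $\sigma\ge i$ and $x\in\cK_i(\Z/p)$ dies at time $i$. By \eqref{unbroken}, such a vector has $x_{i-b}\ne0$.

Suppose that $x$ has no heavy block. Then it consists of zero blocks, $t\ge0$ thin blocks, a nonzero light block, and $b$ zero blocks. The total contribution is at most $k\theta\sum_{t\ge0}\eta^t$, which is $o(1)$ by Lemma~\ref{theta}.

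Otherwise, let $x_r$ be the last heavy block, so that $r\le i-b$. For $1\le u\le b$, let $D(u)\ge1$ be the number of heavy blocks among $x_{r-u+1},\dots,x_r$. Put
\[\Phi(x_{\le r})=\prod_{u=1}^b\bigl(1+pz^{D(u)}\bigr)^m.\]
We split the equations in block rows $r+1,\dots,i$ into disjoint sets.

First take the first $m$ equations in each of the block rows $r+1,\dots,r+b$. Apply Lemma~\ref{weights}(d) to block row $r+b+1-u$, for each $u$. It shows that these equations all hold with probability at most $p^{-bm}\Phi(x_{\le r})$.

Next, to each $j$ with $r<j\le i-b$, assign the last $n_j-m$ equations of block row $j$ and the first $m$ equations of block row $j+b$. If $|x_j|=s\ge1$, they hold with probability at most $\rho_s^{n_j}$. If $x_j=0$, then one of $x_{j+1},\dots,x_{j+b}$ is nonzero by \eqref{unbroken}, so they hold with probability at most $\rho^m$. Summing these bounds over the light blocks $x_j$ gives at most $\eta$.

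Summing over $i$ and $r$, the vectors with a heavy block therefore contribute at most
\begin{equation}\label{deathbound}
2k\,p^{-bm}\max_r\ \E\Bigl[\one_{\sigma>r}\sum_{x\in\cK_r(\Z/p),\ x_r\text{ heavy}}\Phi(x)\Bigr].
\end{equation}

If $\eps\le1/10$, then $p^{-bm}\Phi\le(1/p+z)^{bm}\le\rho^{4bm}$. In this case \eqref{deathbound} is at most $2T(k\rho^{(b+1)m})^2$, which is $o(1)$ by \ref{T3}.

If $\eps>1/10$, then $\gamma:=pmz=o(1)$, and
\[\Phi(x)\le\Psi(x):=\exp\Bigl(\gamma\sum_{u=1}^bz^{D(u)-1}\Bigr)\le e^{\gamma b}\le p^{bm/2}.\]
Let $w$ be the maximum in \eqref{deathbound} with $\Psi$ in place of $\Phi$. The vectors whose only heavy block is $x_r$ contribute at most $2\beta p^{bm/2}$ to the expectation. Suppose that the previous heavy block is $x_{r-t}$, and let $x'=x_{\le r-t}$. Then $D(u)=1$ for $u\le t$. For $u>t$, the value $D(u)-1$ is the corresponding count for $x'$ at $u-t$. Hence
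\[\Psi(x)\le e^{\gamma t}\Psi(x')^z\le e^{\gamma t}\bigl(1+z\Psi(x')\bigr).\]
The $t-1$ blocks in between are thin, so
\[w\le2\beta p^{bm/2}+\sum_{t\ge1}\beta\eta^{t-1}e^{\gamma t}(Tk+zw).\]
Since $w$ is finite and $z\to0$, we get $w=O(k+p^{bm/2})$. Thus \eqref{deathbound} is $O(k^2p^{-bm}+kp^{-bm/2})$, which is $o(1)$ by \ref{T2}.
\end{proof}

\begin{lemma}\label{drift}
Let $\ell=\ell(G)\ge1$. For $1\le i\le k$,
\[\E\bigl[\one_{\sigma\ge i}(X_i(G)-X_{i-1}(G))\bigr]=\sum_{F<G\text{ maximal}}\E\bigl[\one_{\sigma\ge i}X_{i-1}(F)\bigr]+o(k^{\ell-1}).\]
\end{lemma}
\begin{proof}
Let $\bR_j=(\bC_{j,1},\dots,\bC_{j,j-1})$ be the part of block row $j$ to the left of the diagonal. For $y_j\in\widehat G^{n_j}$ and $f\in\widehat G^{N_{j-1}}$, let $Z_j(y_j,f)$ be the number of solutions $y'\in\widehat G^{N_{j-1}}$ of
\[y'\bC_{j-1}+y_j\bR_j+f=0.\]
The image of $y'\mapsto y'\bC_{j-1}$ is the annihilator of $\cK_{j-1}(G)$. Writing $\langle\cdot,\cdot\rangle$ for the pairing with values in the unit circle, we obtain
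\begin{equation}\label{Zformula}
Z_j(y_j,f)=\sum_{g\in\cK_{j-1}(G)}\langle y_j\bR_j+f,g\rangle\le X_{j-1}(G).
\end{equation}

Suppose that $y_j$ is heavy with core $H$. Then $F=H^\perp$ is a proper subgroup of $G$. We take the expectation of \eqref{Zformula} given $\cF_{j-1}$. The columns of $\bR_j$ are independent, and those in the last $b$ blocks are balanced. By \eqref{fourier}, each coordinate of $g$ that lies in the last $b$ blocks and does not belong to $F$ gives a factor of modulus at most $z$.

Consider $g\notin\cK_{j-1}(F)$. Let $F'$ be the subgroup generated by $F$ and the coordinates of $g$. Choose $F\le F''<F'$ with $F'/F''\cong\Z/p$ for some $p\in\cP$. Then $g$ mod $F''$ is a nonzero vector $x\in\cK_{j-1}(\Z/p)$, and the conditional expectation of the term of $g$ has modulus at most $z^{|x_{j-b}|+\dots+|x_{j-1}|}$. For given $F'$ and $F''$, each $x$ arises from at most $X_{j-1}(F'')$ vectors $g$. On $\{\sigma\ge j\}$ this number is at most $(Tk)^{\ell-1}$. So on this event, the vectors $g\notin\cK_{j-1}(F)$ contribute $O(k^{\ell-1})\sum_{p}W_{j-1}(p)$.

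There are at most $(Tk)^{\ell-1}$ vectors $g\in\cK_{j-1}(F)$ on the same event. Their terms all equal $1$ if $y_j$ is regular and $f=0$. By Lemma~\ref{enumerator}, uniformly in $y_j$ and $f$,
\begin{align}
\E[\one_{\sigma\ge j}Z_j(y_j,f)]&=O(k^{\ell-1})&&\text{if $y_j$ is heavy},\label{Zheavy}\\
\E[\one_{\sigma\ge j}Z_j(y_j,0)]&=\E[\one_{\sigma\ge j}X_{j-1}(H^\perp)]+o(k^{\ell-1})&&\text{if $y_j$ is regular with core $H\ne0$}.\label{Zregular}
\end{align}

By \eqref{dual}, the increment $X_i(G)-X_{i-1}(G)$ is the number of $y\in\widehat G^{N_i}$ with $y\bC_i=0$ and $y_i\ne0$. We treat heavy and light $y_i$ separately.

\emph{Heavy $y_i$.} The block $\bA_{i,i}$ is independent of $\bC_{i-1}$ and $\bR_i$. So these vectors contribute
\[\sum_{y_i\text{ heavy}}\P(y_i\bA_{i,i}=0)\,\E[\one_{\sigma\ge i}Z_i(y_i,0)].\]
By Lemma~\ref{block}, \eqref{Zheavy} and \eqref{Zregular}, this equals
\[\sum_{0\ne H\le\widehat G}\E[\one_{\sigma\ge i}X_{i-1}(H^\perp)]+o(k^{\ell-1}).\]
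Here $H^\perp$ runs over the proper subgroups of $G$. By \eqref{apriori}, the ones that are not maximal contribute $O(k^{\ell-2})$. This gives the main term.

\emph{Light $y_i\ne0$.} Transposing $\bC_i$ and reversing the order of the blocks gives a matrix of the same form. So Lemma~\ref{weights} applies to the sequence $y_i,y_{i-1},\dots$, where weights now refer to the equations given by block columns. Read this sequence until a heavy block appears or a run of $b$ zero blocks is completed. All blocks read before that point are thin. If neither event occurs, then all $i$ blocks are thin, and such vectors contribute at most $\eta^i=o(1)$.

Otherwise, suppose that we stop at $y_j$, where $j<i$. Given $y_j,\dots,y_i$, the number of ways to satisfy the equations in the first $j-1$ block columns is $Z_j(y_j,f)$. Here $f$ depends only on the entries in block rows $j+1,\dots,i$ and block columns $1,\dots,j-1$. Thus the following three objects are independent: $f$, the pair $(\bC_{j-1},\bR_j)$, and the equations in block columns $j,\dots,i$. We also have $\one_{\sigma\ge i}\le\one_{\sigma\ge j}$.

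By \eqref{Zheavy}, the vectors for which $y_j$ is heavy contribute at most
\[\sum_{j<i}\eta^{i-j}\beta\cdot O(k^{\ell-1})=o(k^{\ell-1}).\]
In the remaining case, the blocks read are $t\ge0$ thin blocks, a nonzero light block, and $b$ zero blocks. By \eqref{Zformula}, \eqref{apriori} and Lemma~\ref{theta}, the contribution is at most
\[\sum_{t\ge0}\eta^t\,\theta\,(Tk)^\ell=o(k^{\ell-1}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
The time $\sigma$ does not depend on $a$, so Lemma~\ref{drift} applies to every nontrivial $\cP$-group $G$. Let $Y_i(G)=X_{\min(\sigma,i)}(G)$ and $\ell=\ell(G)$. Summing the increments gives, uniformly in $i\le k$,
\begin{equation}\label{summed}
\E Y_i(G)=\sum_{j=1}^i\ \sum_{F<G\text{ maximal}}\E[\one_{\sigma\ge j}Y_{j-1}(F)]+o(k^\ell).
\end{equation}
By the definition of $\nu$, we have $\sum_{F\text{ maximal}}\nu(F)=\ell\,\nu(G)$. Dropping the indicators in \eqref{summed} and using induction on $\ell$, we get
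\begin{equation}\label{upper}
\E Y_i(G)\le\nu(G)\,i^\ell+o(k^\ell).
\end{equation}
In particular, $\E Y_k(\Z/p)\le(1+o(1))k$. Markov's inequality and Lemma~\ref{death} now give
\begin{equation}\label{stop}
\P(\sigma\le k)\le|\cP|/T+o(1).
\end{equation}

Note that $Y_j(F)^2=Y_j(F\times F)$. By the Cauchy--Schwarz inequality, \eqref{upper} and \eqref{stop}, every maximal $F<G$ satisfies
\[\E[\one_{\sigma<j}Y_{j-1}(F)]\le\Bigl(\sqrt{|\cP|\,\nu(F\times F)/T}+o(1)\Bigr)k^{\ell-1}.\]
A second induction in \eqref{summed} therefore yields, uniformly in $i\le k$,
\[\bigl|\E Y_i(G)-\nu(G)\,i^\ell\bigr|\le\bigl(C_GT^{-1/2}+o(1)\bigr)k^\ell,\]
where $C_G$ does not depend on $T$.

There are countably many $\cP$-groups up to isomorphism. By a diagonal argument, we can let $T=T(h)$ tend to infinity so slowly that $\P(\sigma\le k)\to0$ and $\E Y_k(G)/k^{\ell(G)}\to\nu(G)$ for all of them. Take $\tau=\min(\sigma,k)$.
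\end{proof}

\section{The proof of Theorem~\ref{converse}}

It suffices to construct a counterexample along a subsequence, so we pass to subsequences freely. In this section, \emph{uniform} means uniform on $\{0,\dots,p-1\}$; such an entry is balanced. All random entries are independent, and kernels are taken mod $p$.

Write $X_i=X_i(\Z/p)$ and $\nu_j=\nu((\Z/p)^j)$. If the conclusion of Theorem~\ref{main} holds for $d=1$, then by \eqref{Ldef},
\begin{equation}\label{limitY}
X_k/k\text{ converges in distribution to a variable $Y$ with }\E Y^j=\nu_j\text{ for all }j\ge1.
\end{equation}
Note that $\nu_1=1$ and $0<\nu_j<\infty$. We will contradict \eqref{limitY}.

\subsection{When \ref{T1} fails}

We may assume that $\eps m-\log m\le\omega_0$ for a large constant $\omega_0$, and that $m$ is either constant or tends to infinity. Let all entries below the diagonal blocks be uniform. If $m$ is constant, let the diagonal blocks be uniform too. If $m\to\infty$, put $\eps'=(\log m+\omega_0)/m\ge\eps$. In that case, let each entry of a diagonal block be $0$ with probability $1-\eps'$, and uniform on $\{1,\dots,p-1\}$ otherwise.

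In both cases, the expected squared size of the kernel of a diagonal block is bounded. In the second case this follows from Lemma~\ref{block} with $G=(\Z/p)^2$, once $\omega_0$ is large enough.

Let $G$ be $\Z/p$ or $(\Z/p)^2$. Since $\bR_i$ is uniform, \eqref{Zformula} gives the exact recursion
\[\E X_i(G)=\sum_{y\in\widehat G^m}\P(y\bA_{1,1}=0)\,\E X_{i-1}(H_y^\perp),\]
where $H_y$ is generated by the coordinates of $y$. It follows that
\[\E X_k=1+\kappa k,\qquad\E X_k^2=O(k^2),\qquad\text{where }\kappa=\sum_{0\ne y\in(\Z/p)^m}\P(y\bA_{1,1}=0).\]
So $X_k/k$ is uniformly integrable, and \eqref{limitY} would force $\kappa\to1$.

If $m$ is constant, then $\kappa=1-p^{-m}$, a contradiction. If $m\to\infty$, the entries have nonnegative Fourier coefficients, so $\P(y\bA_{1,1}=0)\ge p^{-m}$ for every $y$. For the $m(p-1)$ vectors with one nonzero coordinate, this probability is $(1-\eps')^m$. Hence $\liminf\kappa\ge1+(p-1)e^{-\omega_0}$, again a contradiction.

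\subsection{When \ref{T1} holds and \ref{T2} or \ref{T3} fails}

Let $k_1=\lfloor k/4\rfloor$. In the last $k-k_1$ block columns, let all blocks on and below the diagonal be uniform. In the first $k_1$ block columns, let $\bB$ vanish. Let $\mathcal E$ be the event that the columns in these first $k_1$ blocks are linearly dependent mod $p$.

\begin{lemma}\label{dependent}
The entries of $\bA$ in the first $k_1$ block columns can be chosen so that, along a subsequence, $\P(\mathcal E)\ge c$ for a constant $c>0$.
\end{lemma}

We first finish the proof of the theorem. Let $X'$ be the size of the kernel of the submatrix formed by the last $k-k_1$ block rows and block columns. Then $X'$ is independent of $\mathcal E$, and $X_k\ge pX'$ on $\mathcal E$.

Theorem~\ref{main} applies to this submatrix with $k-k_1$ in place of both $k$ and $b$. So along a subsequence, $X'/k$ converges in distribution to $\frac34Y'$, where $Y'$ also has moments $\nu_j$. If \eqref{limitY} held, then for all $j$ and $L$ we would have
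\[\E\min(Y^j,L)\ge c\,\E\min\bigl((3pY'/4)^j,L\bigr).\]
Letting $L\to\infty$ gives $\nu_j\ge c(3p/4)^j\nu_j$. This is false for large $j$, since $3p/4>1$.

\begin{proof}[Proof of Lemma~\ref{dependent}]
\emph{Suppose that \ref{T3} fails.} Let each entry take each of the values $0,1,\dots,\lfloor1/\rho\rfloor-1$ with probability $\rho$, and the value $\lfloor1/\rho\rfloor$ with the remaining probability. This law is balanced because $\rho\ge1/p$. In a given block column, each column has $N$ random entries, where $2m\le N\le(b+1)m$.

If $km\rho^{(b+1)m}$ is bounded away from zero, then so is the probability that one of the first $k_1m$ columns vanishes. Otherwise, we may assume that $km^2\rho_*^{(b+1)m}$ is bounded away from zero. Two given columns in a block column are equal with probability $\rho_*^N$, and three are equal with probability at most $\rho_*^N\rho^N$. By the Bonferroni inequality and \ref{T1}, a block column contains two equal columns with probability at least
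\[\binom m2\rho_*^N\bigl(1-2m\rho^N-m^2\rho_*^N\bigr)\ge\tfrac14m^2\rho_*^{(b+1)m}.\]
The block columns are independent, so the claim follows.

\emph{Suppose that \ref{T2} fails.} We may assume that $k^2p^{-bm}$ is bounded away from zero. Then $b=O(\log k)$. Let the entries be uniform, and put $k_2=\lfloor k_1/2\rfloor$. Let $\bV_j$ be the submatrix with block columns $j,\dots,k_1$ and block rows $j,\dots,k_1+b$. Then $\mathcal E$ is the event that $\bV_1$ is not injective. Deleting the first $b$ block rows of $\bV_j$ leaves a square block upper triangular matrix $\bU_j$ with uniform diagonal blocks. Since $\bU_{j+1}$ is a corner of $\bU_j$, we have $|\ker\bU_j|\ge|\ker\bU_{j+1}|$.

We claim that
\begin{equation}\label{largekernel}
\P\bigl(|\ker\bU_{k_2+1}|\ge k_2/(4p)\bigr)\ge1/2.
\end{equation}
Expose the transpose of $\bU_{k_2+1}$ one block row at a time; there are at least $k_2$ steps. Suppose that the current leading square submatrix has corank $r$. The next diagonal block has a nonzero left kernel vector with probability at least $1/p$. The corresponding combination of the new rows is uniform on a coordinate subspace, so it lies in the old row space with probability at least $p^{-r}$. Thus the corank, which never decreases, increases with probability at least $p^{-r-1}$. The expected number of steps spent at corank less than $R$ is therefore at most $\sum_{r<R}p^{r+1}\le2p^R$. Choose $R$ with $k_2/(4p)<p^R\le k_2/4$. Markov's inequality gives \eqref{largekernel}.

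On the event in \eqref{largekernel}, expose the block columns $j=k_2,k_2-1,\dots,1$ in turn. Suppose that $\bV_{j+1}$ is injective. It maps $\ker\bU_{j+1}$ to vectors supported on block rows $j+1,\dots,j+b$, so at least $k_2/(4p)$ of the $p^{bm}$ such vectors lie in its image. With probability at least $1/p$, the block $\bA_{j,j}$ has a nonzero kernel vector $x_j$. In that case $(\bA_{j+1,j}x_j,\dots,\bA_{j+b,j}x_j)$ is uniform. Hence $\bV_j$ fails to be injective with conditional probability at least $k_2p^{-bm}/(4p^2)$. We conclude that
\[\P(\mathcal E)\ge\tfrac12\Bigl(1-\exp\bigl(-k_2^2p^{-bm}/(4p^2)\bigr)\Bigr),\]
which is bounded away from zero.
\end{proof}

\appendix
\section{Appendix: the proof of Lemma~\ref{block}}

Let $\omega=\eps n-\log n$. As in Lemma~\ref{sparse}, we may assume that $\log n\le\eps n\le2\log n$.

Fix $H\le G$ and a set $I\subseteq\{1,\dots,n\}$ of size $s\le\delta_0n$. Let $\bM'$ consist of the columns of $\bM$ outside $I$. Let $\mathcal C$ be the set of $u\in H^{n-s}$ for which the values occurring at least $\delta n$ times generate $H$. For $u\in H^{n-s}$, define
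\[\Lambda(u)=\sum_{i=1}^n\ \sum_{\alpha}\bigl|\E\,\alpha\bigl((\bM'u)_i\bigr)\bigr|,\]
where $\alpha$ runs over the nontrivial characters of $H$. Fourier inversion in each row gives
\begin{equation}\label{density}
1-\Lambda(u)\le|H|^n\,\P(\bM'u=f)\le e^{\Lambda(u)}\qquad\text{for all }f\in H^n.
\end{equation}
The argument for \eqref{fourier} shows that
\begin{equation}\label{crude}
\Lambda(u)\le an^{1-\delta/a^2}\qquad\text{for all }u\in\mathcal C.
\end{equation}

We need a better bound for most $u$. Choose $u\in H^{n-s}$ uniformly, and fix $i$ and a nontrivial $\alpha$. Put
\[v_j=\tfrac12\bigl(1-|\E_{\bM}\,\alpha(\bM'_{i,j}u_j)|^2\bigr),\qquad\text{so that}\qquad\bigl|\E_{\bM}\,\alpha((\bM'u)_i)\bigr|\le\exp\Bigl(-\sum_jv_j\Bigr).\]
The $v_j$ are independent and nonnegative. If $\xi,\xi'$ are independent copies of the entry $\bM'_{i,j}$, then
\[\E_uv_j=\tfrac12\P\bigl(\alpha^{\xi-\xi'}\text{ is nontrivial}\bigr)\ge\tfrac12(1-\rho_*)=\eps(1-\eps).\]
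Moreover $v_j\le a\,\E_uv_j$, since $u_j$ takes at most $a$ equally likely values. Hence the variables $v_j'=\eps(1-\eps)v_j/\E_uv_j$ satisfy $v_j'\le v_j$, take values in $[0,a\eps]$, and have mean $\eps(1-\eps)$. By Hoeffding's inequality~\cite{Hoeffding},
\[\P_u\Bigl(\sum_jv_j\le(n-s)\eps(1-\eps)-1\Bigr)\le\exp\Bigl(-\frac2{na^2\eps^2}\Bigr)\le\exp\Bigl(-\frac n{2a^2\log^2n}\Bigr).\]

Take a union bound over $i$ and $\alpha$. For large $n$, all vectors $u$ outside a fraction $an\exp(-n/(2a^2\log^2n))$ of $H^{n-s}$ satisfy
\begin{equation}\label{fine}
\Lambda(u)\le an\exp(-\eps n+\eps s+2)\le ae^{2-\omega}(1+s).
\end{equation}
The last step uses $e^{\eps s}\le n^{2s/n}\le1+s$, which holds for $0\le s\le n/4$ by convexity.

By \eqref{density} and \eqref{crude}, the exceptional $u\in\mathcal C$ contribute to $\sum_u\max_f\P(\bM'u=f)$ at most
\[an\exp\Bigl(-\frac n{2a^2\log^2n}+an^{1-\delta/a^2}\Bigr)=o(1).\]
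Together with \eqref{fine}, this gives, uniformly in $I$,
\begin{equation}\label{maxsum}
\sum_{u\in\mathcal C}\max_{f\in H^n}\P(\bM'u=f)\le(1+o(1))e^s.
\end{equation}

If $I=\emptyset$, then $\mathcal C$ is the set of regular vectors with core $H$. Since $\delta\le1/(4a)$, it contains all but a fraction $o(1)$ of $H^n$. So \eqref{maxsum}, together with the lower bound from \eqref{density} and \eqref{fine}, proves the first assertion.

Finally, let $g$ have core $H$ without being regular. Let $I$ be the set of coordinates with $g_j\notin H$. Then $1\le s=|I|\le\delta_0n$, and the restriction $u$ of $g$ to the other coordinates lies in $\mathcal C$. If $\bM g=0$, then the contribution of the columns in $I$ must lie in $H^n$. Working in $G/H$, we see that this has probability at most $\rho_s^n$. Conditioning on those columns, we obtain
\[\P(\bM g=0)\le\rho_s^n\max_{f\in H^n}\P(\bM'u=f).\]
Now sum over $u$, over the at most $a^s$ choices of values on $I$, over $I$, and over $H$. By \eqref{maxsum}, the total is $O(S(n))$, which tends to zero by Lemma~\ref{sparse}.\qed

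\end{document}
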